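\documentclass[aip,jcp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Certifying the convergence of forward flux and transition interface sampling with a few transition paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate constants from forward flux sampling (FFS) and replica exchange transition interface sampling (RETIS) are usually accepted once a set of convergence checks has been passed, but these checks carry no guarantee. We show how to obtain one. A small number $r$ of transition paths is embedded in an FFS run, and the distribution of this \emph{pinned} run is found exactly, even when interfaces and numbers of shots are chosen on-the-fly. One run then gives an unbiased crossing probability, a nonnegative unbiased estimate of its variance, and a two-sided confidence interval that is valid for every sample size and every collective variable. At error probability $\alpha$, the upper limit exceeds the usual FFS estimate by at most a factor $\alpha^{-1/r}$. We prove that this factor is optimal, and that without transition paths no diagnostic gives a better upper limit than brute-force simulation. A slightly modified limit holds if only some of the paths are equilibrated. The same run provides an exact test for trapped RETIS paths, and the construction extends to shooting moves that decorrelate arbitrarily slowly.
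\end{abstract}

\maketitle

\section{Introduction}

A crystal nucleus or a folded protein can take far longer to appear than a molecular dynamics trajectory can be followed. Path sampling methods reach such \emph{rare events} by spending the computing time on the short trajectories that cross the barrier. One class performs Monte Carlo (MC) moves on whole trajectories and includes transition path sampling,\cite{TPS} transition interface sampling (TIS),\cite{TIS} and its replica exchange version (RETIS).\cite{RETIS} A second class copies trajectories that make progress along a collective variable (CV) and includes forward flux sampling (FFS),\cite{FFS} weighted ensemble,\cite{WE} and adaptive multilevel splitting.\cite{Brehier}

Both classes are exact in the limit of infinite sampling, but a finite run can miss an important channel.\cite{vanErp2012} Hall \emph{et al.}\cite{Hall} assembled a set of checks for this reason. For RETIS they inspect crossing histograms and path autocorrelation. For FFS they group configurations by common ancestor, look for a dominant group, and derive an error bar from the intraclass correlation, following Huston \emph{et al.}\cite{Huston} These checks reveal many failures, but passing them implies no bound on the error. Recent work has developed moves that escape trapping,\cite{Safaei} while error bars for splitting still commonly rest on a normal approximation for repeated runs.\cite{Moracchini}

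Two lines of work in statistics come closer to a guarantee. The first estimates the variance from the genealogy of one run.\cite{ChanLai} Lee and Whiteley\cite{LW} do this without bias for multinomial resampling on a fixed schedule, and Du and Guyader\cite{DG} prove large-sample consistency for adaptive schedules. A variance estimate, however, does not reveal a channel that was never visited. The second line is the bidirectional Monte Carlo method of Grosse \emph{et al.},\cite{BDMC} extended by Zhao \emph{et al.}\cite{Zhao} It uses one exact sample of the target distribution and a fixed schedule to bound a normalizing constant from above. Markov's inequality then gives a confidence limit that is loose by a factor $1/\alpha$, where $\alpha$ is the error probability.

We build on this second idea and embed $r$ transition paths in a single FFS run whose interfaces are placed on-the-fly. The change of measure is of the kind used for branching processes\cite{LPP,HR} and conditional sequential Monte Carlo.\cite{ADH,Finke} To our knowledge, the following consequences are new: (\emph{i}) a two-sided finite-sample interval from one adaptive run, which turns the group size criterion of Ref.~\onlinecite{Hall} into a theorem; (\emph{ii}) an exactly unbiased variance estimate under adaptive interface placement; (\emph{iii}) a matching bound on what any method can achieve with $r$ paths; and (\emph{iv}) an exact test of the RETIS paths themselves, with the optimal detection threshold. All results are analytical, and the numbers quoted for our examples are evaluations of formulas.

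Section~\ref{sec:background} fixes the notation for RETIS and FFS. Section~\ref{sec:guide} introduces two solvable examples and explains how a pinned run is set up and evaluated. Proofs are collected in the appendix.

\section{Theoretical Background}
\label{sec:background}

We consider a Markov chain of phase points $x$ with transition kernel $K$. From every point it reaches one of the stable states $A$ and $B$ with probability one, and it is stopped there. No reversibility is assumed. The committor $q(x)$ is the probability of ending in $B$. Interfaces $\lambda_0<\dots<\lambda_n=\lambda_B$ are defined by a CV $\lambda(x)$, and $\mu$ is the distribution of first crossings of $\lambda_0$. The rate constant is\cite{TIS}
\begin{equation}
k_{AB}=\Phi_0\,p,\qquad p=P_A(\lambda_n|\lambda_0)=\int q\,d\mu ,
\end{equation}
and we assume $0<p<1$. The flux $\Phi_0$ involves no rare event and is measured separately. Our statements concern $p$. When they are combined with limits on $\Phi_0$, the error probabilities add.

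\subsection{Replica exchange transition interface sampling}

An \emph{excursion} $\gamma$ starts from $\mu$ and ends in $A$ or $B$. Let $Q_0$ be its distribution, $E_i$ the set of excursions that reach $\lambda_i$, and $Q_i=Q_0(\,\cdot\,|E_i)$. RETIS samples the ensembles $Q_i$ with shooting and exchange moves. We only need its $A$-to-$B$ paths, taken from their first crossing of $\lambda_0$. At equilibrium these follow the transition path ensemble $Q=Q_n$. A path with distribution $Q$ is called \emph{exact}. It may equally well come from conventional transition path sampling.

\subsection{Forward flux sampling}
\label{sec:ffs}

An ordinary run starts with $R\ge2$ walkers of unit weight, drawn independently from $\mu$. The descendants of the $g$th walker form \emph{family} $g$. At each step, a \emph{protocol} picks a walker outside $A\cup B$ and does one of two things:
\begin{enumerate}
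\item It advances the walker by one time slice.
\item It replaces the walker, of weight $w$, by $b$ copies of weight $w/b$.
\end{enumerate}
The choice, including $b$, may depend on the protocol's own random numbers and on everything generated so far. We call this information the \emph{record}. The number of splittings along a line of descent is at most some preset value, and the run ends when all walkers are in $A\cup B$. Jumpy CVs and changes of the CV during the run are allowed. Pruning and merging are not.

Let $Y_g$ be the total weight of family $g$ that reaches $B$. The usual estimate of $p$ is
\begin{equation}
\bar Y=\frac1R\sum_{g=1}^R Y_g .
\end{equation}
If all configurations at an interface receive the same number of shots, $\bar Y$ is the familiar product of success fractions.

On-the-fly interface placement,\cite{Kratzer,Hall} with the trial shots reused for the estimate, fits this framework in the following form. Choose a number of shots $M$ and a target number of configurations $N<M$.
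\begin{enumerate}
\item Split each of the $N_i$ walkers stored at $\lambda_i$ into $\lceil M/N_i\rceil$ shots.
\item Run each shot for a trial time and note the largest $\lambda$ visited, with $\lambda=\infty$ in $B$.
\item Set $\lambda_{i+1}$ to the $(N+1)$th largest of these maxima, or to $\lambda_i$ if that is larger.
\item Store each shot at its first slice with $\lambda>\lambda_{i+1}$, discarding later slices. Continue undecided shots until they cross or end in $A\cup B$.
\end{enumerate}
After a preset number of interfaces, the remaining walkers are run to completion. The strict inequality in step 4 matters. As in Ref.~\onlinecite{Brehier}, it makes the new interface independent of what the discarded slices contain (see the appendix). Under this protocol the families interact, since each of them influences the interfaces and weights of all others.

\section{Practical guide}
\label{sec:guide}

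\subsection{Example systems}
\label{sec:examples}

\subsubsection{One channel}

In the first system, every shot from one interface reaches the next with probability $1/b$, so that $p=b^{-n}$. Each stored walker is split into $b$ shots. A family is then a critical branching process with offspring variance $1-1/b$, and the relative variance of $\bar Y$ is
\begin{equation}
\sigma^2=n(1-1/b)/R .
\end{equation}
We take $b=10$, $n=12$, and $R=1000$, which gives $p=10^{-12}$ and $\sigma^2=0.0108$.

\subsubsection{Two channels}

The second system is the same, except that a fraction $10^{-8}$ of the first crossings proceeds directly to $B$. Now $p\approx10^{-8}$. With probability at least $1-10^{-5}$, however, an ordinary run contains no such crossing and behaves exactly like a run of the first system. Its group sizes, overlaps, and intraclass correlations are those of a perfect CV, and its result is too small by four orders of magnitude.

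\subsection{FFS with pinned paths}

\subsubsection{Computational details}

A \emph{pinned run} takes $r$ independent exact transition paths as additional input and differs from an ordinary run in three ways.
\begin{enumerate}
\item The paths are assigned to $r$ distinct families chosen uniformly at random. Each of these families starts from the first slice of its path, and its walker is \emph{marked}.
\item A marked walker is advanced by reading the next slice of its path.
\item When a marked walker is split, one copy, chosen uniformly at random, inherits the mark.
\end{enumerate}
The protocol and the weights are unchanged, and the marks are not part of the record. We write $\Prob_r$ and $\E_r$ for probabilities and averages in this experiment, including the randomness of the paths. The ordinary run is $r=0$.

The paths must follow the same dynamics as the shots and contain complete phase points. The other $R-r$ walkers must be drawn from $\mu$. Selecting crossings from a stationary sequence by their index preserves $\mu$, whereas a minimum waiting time between harvested crossings need not. If crossings arrive in close, well-separated pairs, for example, a waiting time retains only the first of each pair.

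The analysis uses the symmetric means
\begin{equation}
U_s=\binom Rs^{-1}e_s,\qquad e_s=\sum_{|S|=s}\ \prod_{g\in S}Y_g ,
\end{equation}
where $S$ runs over subsets of the families. Thus $U_0=1$ and $U_1=\bar Y$. Such means are also used to merge independent evidence in hypothesis testing.\cite{VW} They are obtained by adding one family at a time with the update $e_s\leftarrow e_s+Y_ge_{s-1}$, in order of decreasing $s$.

\subsubsection{Expected behavior}

Let $\omega$ be the final record. Let $\mathcal A_r$ be the collection of all sets $\mathbf a$ of $r$ walkers that ended in $B$ and belong to different families, and let $w(\mathbf a)$ be the product of their weights. The marked walkers form one such set, $\mathbf a^*$.

\begin{theorem}
\label{thm:law}
For every protocol, every $0\le r\le R$, and every measurable $H\ge0$,
\begin{equation}
\label{eq:law}
\E_rH(\omega,\mathbf a^*)=\frac{1}{\binom Rr p^r}\,\E_0\sum_{\mathbf a\in\mathcal A_r}w(\mathbf a)H(\omega,\mathbf a).
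\end{equation}
In particular, the record of a pinned run has density $U_r/p^r$ relative to that of an ordinary run, and $\E_0U_r=p^r$. Given the record, $\mathbf a^*$ equals $\mathbf a$ with probability $w(\mathbf a)/e_r$.
\end{theorem}

The density contains the unknown $p$ and otherwise only observed quantities. Pinning therefore favors the rare runs with large family contributions, which ordinary FFS tends to miss, by a factor whose form is known.

\subsubsection{Rate constant calculation}

Fix $0<\alpha<1$ and an integer $l\ge1$ with $r+l\le R$ before the run. A simple choice is $l=r$. Define
\begin{align}
\hat p&=\frac{U_{r+1}}{U_r}, & \hat V&=\hat p^{\,2}-\frac{U_{r+2}}{U_r},\\
p_-&=\left(\frac{\alpha\,U_{r+l}}{U_r}\right)^{1/l}, & p_+&=\left(\frac{U_r}{\alpha}\right)^{1/r}.
\end{align}

\begin{theorem}
\label{thm:ci}
For every protocol and $0\le r\le R-2$,
\begin{equation}
\E_r\hat p=p,\qquad \E_r\hat V=\operatorname{Var}_r\hat p,\qquad \hat V\ge0 .
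\end{equation}
For $r\ge1$,
\begin{equation}
\label{eq:coverage}
\Prob_r(p<p_-)\le\alpha,\qquad \Prob_r(p>p_+)\le\alpha .
\end{equation}
\end{theorem}

Nothing is assumed about the quality of the CV or the presence of bottlenecks. A poor CV can make the interval $[p_-,p_+]$ wide, but it cannot reduce the coverage below $1-2\alpha$.

The first part is already useful for an ordinary run, where it gives $\hat p=\bar Y$ and
\begin{equation}
\label{eq:var0}
\hat V=\frac{1}{R(R-1)}\sum_g(Y_g-\bar Y)^2 .
\end{equation}
Although the families interact, the textbook formula for independent samples is exactly unbiased. It also has no adjustable parameter. By comparison, the uncertainty in $\log_{10}$ of the hydrate nucleation rate in Ref.~\onlinecite{Hall} ranges from 2.7 to 5.6, depending on the criterion chosen for independent groups.

\subsubsection{Assessing the sampling quality}

\paragraph{Group sizes.}
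Let $f=\max_gY_g/\sum_gY_g$. When the successful walkers have equal weights, $f$ is the largest normalized group size of Ref.~\onlinecite{Hall}, with the final configurations grouped by their ancestor at $\lambda_0$.

\begin{corollary}
\label{cor:groups}
In a pinned run with $r\ge1$, with probability at least $1-2\alpha$,
\begin{equation}
\alpha^{1/l}\,[1-(r+l-1)f]\;\le\;p/\bar Y\;\le\;\alpha^{-1/r}.
\end{equation}
\end{corollary}

For $r=l=10$, the 95\% statement reads $0.69\,(1-19f)\le p/\bar Y\le1.45$. In a pinned run, the absence of a dominant group thus certifies convergence. The two-channel system shows that it does not do so in an ordinary run.

If that system is pinned with $r=10$, all ten paths use the direct channel with probability 0.999. Their families then have $Y_g=1$, and $p_+\ge[\alpha\binom{1000}{10}]^{-1/10}>6\times10^{-3}$ at $\alpha=0.025$. The upper limit is correct, its distance from a typical $\hat p\approx10^{-12}$ signals the failure, and the dominant families identify the missing channel.

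\paragraph{Width of the interval.}
The interval is narrow whenever ordinary FFS is accurate. Let
\begin{equation}
\sigma^2=\operatorname{Var}_0\bar Y/p^2,\qquad \eta^2=\sigma^2+1/R .
\end{equation}

\begin{theorem}
\label{thm:width}
For every protocol, $r\ge1$, and $t>1$,
\begin{align}
\Prob_r\!\left(p_+>(t/\alpha)^{1/r}p\right)&\le\frac{t}{t-1}\,r\eta,\\
\Prob_r\!\left(p_-<(\alpha/t)^{1/l}p\right)&\le\frac{t}{t-1}\,(2r+l)\eta .
\end{align}
If the families are simulated independently by the same rule, then also
\begin{equation}
\label{eq:mean}
\E_rp_+\le\alpha^{-1/r}(1+r\sigma^2)\,p .
\end{equation}
\end{theorem}

Taking $r=l$ equal to a small multiple of $1/\eta$ gives $\ln(p_+/p_-)=O(\eta\ln(2/\alpha))$ with high probability. At fixed confidence, this is the order of a conventional error bar.

For the one-channel system with $r=10$ and $\alpha=0.025$, Eq.~\eqref{eq:mean} gives $\E_rp_+<1.61\,p$. The mean number of shots is $b\sum_{i=0}^{n-1}[R+ri(1-1/b)]\approx1.26\times10^5$, which is 5\% more than without pinning. For general $n$ and fixed $b$, the choice $R=rn$ gives $\E_rp_+\le2\alpha^{-1/r}p$ with $O(r\ln^2(1/p))$ shots, once the paths are available.

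One could instead perform $r$ separate runs, each with one path and $R/r$ families, and multiply their estimates, as is done for lower bounds in Ref.~\onlinecite{Gogate}. For independent families, the joint run is never worse in the mean of $\ln p_+$ (see the appendix). It also lets all families share one set of adaptive interfaces.

\paragraph{Limits of any diagnostic.}
Consider an arbitrary procedure that reports an upper limit $\tilde p$. It receives $r\ge0$ independent exact paths and learns about $\mu$ otherwise only through at most $T$ independent draws. It may know $K$ and perform unlimited further simulation. Call it \emph{valid} if $\Prob(p>\tilde p)\le\alpha$ for all systems.

\begin{theorem}
\label{thm:opt}
For every valid procedure, every system, and $1\le\beta<1/p$,
\begin{equation}
\label{eq:lower}
\Prob(\tilde p<\beta p)\le\frac{\alpha\beta^r}{(1-\epsilon)^{T+r}},\qquad \epsilon=\frac{(\beta-1)p}{1-p}.
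\end{equation}
For $r\ge1$, let $\xi$ be an independent uniform number in $(0,1)$. The limit $\xi^{1/r}p_+$ is valid, and whenever $\alpha\beta^r\le1$,
\begin{equation}
\label{eq:attain}
\Prob_r(\xi^{1/r}p_+<\beta p)\ge\alpha\beta^r(1-r\eta).
\end{equation}
\end{theorem}

The first part uses a hidden-component argument in the tradition of Bahadur and Savage,\cite{BS} and the second uses the randomized Markov inequality.\cite{RM} In the rare event regime, $(T+r)\beta p\ll1$, the denominator in Eq.~\eqref{eq:lower} is close to one. A valid limit can then lie below $\beta p$ with probability close to one only if $\beta$ is essentially $\alpha^{-1/r}$ or larger. When $r\eta\ll1$, Eq.~\eqref{eq:attain} matches the bound for the whole range of $\beta$.

The case $r=0$ covers every check applied to an ordinary FFS run, with $\tilde p=1$ reported when the check fails. Since $\epsilon\le\beta p$, Eq.~\eqref{eq:lower} gives $\Prob(\tilde p<u)\le\alpha(1-u)^{-T}$ for $p\le u<1$. This is the limit that follows from $T$ unsuccessful brute-force trajectories. In the one-channel system, a mean of $\tilde p$ below $1.61\,p$ implies $\Prob(\tilde p<3.22\,p)\ge1/2$. At $\alpha=0.025$ this requires $T>10^{12}$ first crossings, compared with $10^3$ when ten paths are available.

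\subsection{RETIS simulations}

\subsubsection{Imperfect paths}

Theorem~\ref{thm:opt} shows that some additional input is unavoidable. Only a few paths from one ensemble are needed, but those produced by RETIS are never perfectly equilibrated. The guarantee degrades in a controlled way.

\begin{theorem}
\label{thm:robust}
(a) Suppose the joint distribution of the $r$ paths and the $R-r$ first crossings is within total variation distance $d$ of the ideal one. Then each bound in Eq.~\eqref{eq:coverage} holds with $\alpha+d$ on the right.

(b) If the paths are independent and each has density at most $\kappa$ relative to $Q$, then $\Prob(p>\kappa p_+)\le\alpha$.

(c) Suppose $m\ge1$ of the paths are exact, independent of one another, and independent of the remaining $r-m$, which are arbitrary transition paths. Then, with probability at least $1-\alpha$,
\begin{equation}
\label{eq:robust}
p\le\frac{R}{R-r+1}\left(\frac{U_m}{\alpha}\right)^{1/m}.
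\end{equation}
It need not be known which paths are the exact ones.
\end{theorem}

Part (a) covers residual correlation. Part (b) shows that if the paths are equilibrated only within a channel $C$, then $p_+$ still bounds the probability $Q(C)p$ of crossing through that channel. Part (c) applies to partial equilibration. If each of $r$ independent RETIS runs returns a path whose distribution is at least $\theta Q$, the number of exact paths can be taken to be binomial with parameters $r$ and $\theta$. Equation~\eqref{eq:robust} then fails with probability at most $\alpha$ plus the probability that this number is below $m$.

\subsubsection{Detecting trapped paths}

By Theorem~\ref{thm:law}, exact paths cannot be distinguished from other paths drawn from the same run according to their weights. This yields an exact test in the manner of Besag and Clifford.\cite{BC} Choose in advance a statistic $F$ of a set of $r$ paths, such as the mean crystallinity of their nuclei. Evaluate it on the trajectories leading to the walkers in $\mathbf a$, and set
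\begin{equation}
\pi=\frac1{e_r}\sum_{\mathbf a\in\mathcal A_r:\ F(\mathbf a)\ge F(\mathbf a^*)}w(\mathbf a).
\end{equation}
For a channel $C$, define $Y_g^C$, $U_s^C$, and $\eta_C$ as before, counting only trajectories in $C$ and replacing $p$ by $Q(C)p$.

\begin{theorem}
\label{thm:test}
If the paths are independent and exact, then $\Prob_r(\pi\le\alpha)\le\alpha$.

Suppose instead that they are drawn independently from $Q(\,\cdot\,|C)$, with $c=Q(C)>0$, and let $F$ count the paths in $C$. Then $\pi=U_r^C/U_r$, and if $c^r<\alpha$,
\begin{equation}
\Prob(\pi>\alpha)\le\frac{r(\eta+\eta_C)}{1-c^r/\alpha}.
\end{equation}
No test of level $\alpha$ detects this alternative with probability greater than $\alpha/c^r$.
\end{theorem}

The false alarm rate is controlled even if the FFS run is poor. If the run is accurate, trapping is detected as soon as $r>\ln\alpha/\ln c$, and no test is reliable with fewer paths. For a channel carrying half of the flux and $\alpha=0.05$, this means five paths.

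\subsubsection{Shooting moves}

The construction also applies to TIS, and hence to deterministic dynamics and to relaxation of the early part of a path. Fix the interfaces. For $0\le i<n$, fix an MC move $K_i$ that satisfies detailed balance for $Q_i$, for example a given number of shooting moves.

Let a walker now consist of a stage $i$ and an excursion in $E_i$, starting at stage 0 from $Q_0$. To advance it, apply $K_i$. The walker moves to stage $i+1$ if the result lies in $E_{i+1}$, and fails otherwise. Stage $n$ counts as success. The history needed for pinning is generated by descending through the ensembles, as in reverse annealing.\cite{Neal,BDMC}

\begin{corollary}
\label{cor:tis}
This process succeeds with probability $p$. If $\gamma_n$ is an exact transition path and $\gamma_i$ is drawn from $K_i(\gamma_{i+1},\cdot\,)$ for $i=n-1,\dots,0$, then $(\gamma_0,\dots,\gamma_n)$ is an exact successful history. Theorems~\ref{thm:law}--\ref{thm:width}, \ref{thm:robust}, and \ref{thm:test} therefore apply to this process.
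\end{corollary}

No equilibration of the intermediate ensembles is required. Slow decorrelation, which is the main concern of the RETIS checks in Ref.~\onlinecite{Hall}, affects the width of the interval but not its validity.

\section{Conclusions}

Checks based on an ordinary FFS run can expose poor sampling, but they cannot establish a useful upper limit on the rate. A few transition paths remove this obstacle. When they are pinned in the run, the family contributions give an unbiased estimate, an unbiased variance, and a finite-sample confidence interval, and the familiar group size plot acquires a rigorous meaning. The upper limit makes asymptotically optimal use of the paths, and the run in turn tests whether they are equilibrated.

Three limitations remain. The first crossings must represent $\mu$, and the flux needs its own error bar. Protocols with pruning or merging are not covered. Finally, a channel that is missed both by the forward shots and by the path sampling stays undetected. The widths attainable for molecular systems have yet to be examined by simulation.

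\section*{Data Availability Statement}
No data were generated in this work.

\appendix*
\section{Proofs}

We write $y_+=\max(y,0)$. For nonnegative $Y_g$ we use Newton's inequality, $U_{s+1}^2\ge U_sU_{s+2}$, and Maclaurin's inequality, $U_s\le\bar Y^s$.\cite{HLP}

\subsection{On-the-fly placement is a protocol}

Let $L$ be the interface defined in Sec.~\ref{sec:ffs}, and start with a threshold $h=\lambda_i$. Advance each shot until its current slice exceeds $h$, it ends, or its trial time is used up. If more than $N$ shots now exceed $h$, raise $h$ to the smallest of their current values and repeat.

After each raise, more than $N$ shots have a maximum of at least $h$, so $h\le L$. Each raise disqualifies at least one of finitely many slices, so the procedure stops. At that point at most $N$ maxima exceed $h$, so $h\ge L$. Every shot that exceeds $h=L$ is at its first slice that does so. The same interface and configurations are thus obtained by the two allowed operations, without generating any discarded slice. The argument holds for each realization and so also applies to pinned runs.

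\subsection{Theorem~\ref{thm:law}}

Under $Q$, an initial segment of a path has probability
\[
\mu(dx_0)K(x_0,dx_1)\cdots K(x_{t-1},dx_t)\,q(x_t)/p .
\]
An exact path is therefore a Markov chain with initial distribution $q\mu/p$ and kernel $K(x,dy)q(y)/q(x)$. Unread slices do not influence the protocol, so we may generate them with this kernel when they are needed.

Fix the set $S$ of pinned families. For $g\in S$, let $a_g$ be a walker of family $g$ after step $t$, with weight $w_{a_g}$ and position $x_{a_g}$. We claim that the joint distribution of the record and the event ``the marked walkers are $(a_g)_{g\in S}$'' has density
\begin{equation}
\label{eq:density}
\prod_{g\in S}\frac{w_{a_g}\,q(x_{a_g})}{p}
\end{equation}
relative to the distribution of the ordinary record after step $t$.

At $t=0$ this follows from the initial distribution. In the induction step, the protocol's choice has the same conditional distribution in both runs because it depends only on the record. There are three cases.
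\begin{enumerate}
\item An unmarked walker is advanced or split. The transition is the same in both runs, and Eq.~\eqref{eq:density} is unchanged.
\item A marked walker moves from $x$ to $y$. Both the density and Eq.~\eqref{eq:density} are multiplied by $q(y)/q(x)$. If $q(x)=0$, then $q(y)=0$ almost surely and both remain zero.
\item A marked walker is split into $b$ copies. Each new marking has a unique predecessor and conditional probability $1/b$, and the marked weight is divided by $b$.
\end{enumerate}
This proves the claim.

Both runs end almost surely, since the tree of splittings has bounded depth and finite branching and each trajectory is finite. At the end, $q$ equals one for walkers in $B$ and zero for all others. Multiply Eq.~\eqref{eq:density} by $H$ and by the indicator that the run ends at step $t$. Summing over $t$ and the markings, and averaging over the $\binom Rr$ sets $S$, gives Eq.~\eqref{eq:law}. The other statements follow from $\sum_{\mathbf a\in\mathcal A_r}w(\mathbf a)=e_r$. \qed

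\subsection{Theorem~\ref{thm:ci} and Corollary~\ref{cor:groups}}

Under $\Prob_r$ we have $U_r>0$. By Theorem~\ref{thm:law}, for $0\le s\le R$,
\begin{equation}
\label{eq:ratio}
\E_r\frac{U_s}{U_r}=p^{-r}\,\E_0[U_s;\,U_r>0]\le p^{s-r}.
\end{equation}
Equality holds for $s\ge r$, because $U_r=0$ means that fewer than $r$ of the $Y_g$ are positive, and then $U_s=0$.

The cases $s=r+1$ and $s=r+2$ give $\E_r\hat p=p$ and $\E_r\hat V=\E_r\hat p^{\,2}-p^2$. Newton's inequality gives $\hat V\ge0$. The cases $s=r+l$ and $s=0$ show that $U_{r+l}/(p^lU_r)$ and $p^r/U_r$ have mean at most one. Each exceeds $1/\alpha$ with probability at most $\alpha$, which is Eq.~\eqref{eq:coverage}.

For the corollary, Maclaurin's inequality gives $p_+\le\alpha^{-1/r}\bar Y$. Moreover,
\[
(s+1)e_{s+1}=\sum_{|S|=s}\Big(\prod_{g\in S}Y_g\Big)\sum_{g\notin S}Y_g\ge e_sR\bar Y(1-sf)_+ ,
\]
so $U_{s+1}\ge U_s\bar Y(1-sf)_+$. Applying this for $s=r,\dots,r+l-1$ gives $p_-\ge\alpha^{1/l}\bar Y[1-(r+l-1)f]_+$. \qed

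\subsection{Theorem~\ref{thm:width}}

Let $u_s=U_s/p^s$ and $\delta_s=\E_0(1-u_s)_+$. Since $\E_0u_s=1$, we also have $\delta_s=\E_0(u_s-1)_+$. We first show that
\begin{equation}
\label{eq:delta}
\delta_s\le s\eta .
\end{equation}
For $s=1$, $\delta_1=\E_0|u_1-1|/2\le\sigma/2$.

For $s\ge2$ and $\bar Y>0$, draw $s$ families independently with probabilities proportional to $Y_g$, and let $\rho$ be the probability that they are distinct. Then $\rho=s!\,e_s/(R\bar Y)^s\le U_s/\bar Y^s$. A union bound gives $1-\rho\le\binom s2D$, where $D=\sum_gY_g^2/(R\bar Y)^2$. With $y=\min(u_1,1)$,
\begin{align*}
(1-u_s)_+&\le1-y^s\rho\le s(1-y)+\tbinom s2\,y^sD\\
&\le s(1-u_1)_++\tbinom s2\sum_g\frac{Y_g^2}{(Rp)^2}.
\end{align*}
The last bound also holds when $\bar Y=0$. From $\sum_gY_g^2=R^2\bar Y^2-R(R-1)U_2$ and $\E_0U_2=p^2$, the last sum has mean $\eta^2$. Hence $\delta_s\le(s\eta+s^2\eta^2)/2$. Together with $\delta_s\le1$, this proves Eq.~\eqref{eq:delta}.

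For nonnegative $u$ and $v$, the inequality $u>tv$ implies $u\le(u-v)\,t/(t-1)$, so
\begin{equation}
\label{eq:uv}
\E_0[u;\,u>tv]\le\frac{t}{t-1}\,\E_0(u-v)_+ .
\end{equation}
By Theorem~\ref{thm:law}, the two probabilities to be bounded are $\E_0[u_r;\,u_r>t]$ and $\E_0[u_r;\,u_r>tu_{r+l}]$. Equations~\eqref{eq:delta} and \eqref{eq:uv}, with $\E_0(u_r-u_{r+l})_+\le\delta_r+\delta_{r+l}$, give both claims.

For independent families, Eq.~\eqref{eq:density} shows that an unpinned family has mean contribution $p$ and a pinned one has mean $\E_0Y_1^2/p=p(1+R\sigma^2)$. Thus $\E_r\bar Y=p(1+r\sigma^2)$, and Eq.~\eqref{eq:mean} follows from $p_+\le\alpha^{-1/r}\bar Y$. \qed

To compare with $r$ separate runs, suppose $r$ divides $R$ and let $\bar Y_1,\dots,\bar Y_r$ be their estimates. The mean of $\ln\prod_j(\bar Y_j/p)$ is the relative entropy of these runs with respect to $R$ ordinary families, and $\E_r\ln u_r$ is that of $\Prob_r$. A random relabeling of the families maps the first distribution to the second and leaves the ordinary one unchanged. It cannot increase the relative entropy, so $\E_r\ln U_r\le\E\ln\prod_j\bar Y_j$.

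\subsection{Theorem~\ref{thm:opt}}

Add to the phase space a point $z$ that cannot be reached from other points and moves to $B$ in one slice. Compare $\mu$ with $\mu'=(1-\epsilon)\mu+\epsilon\delta_z$, where $\delta_z$ is the point mass at $z$, keeping the same $K$. The second system has crossing probability $(1-\epsilon)p+\epsilon=\beta p$.

In that system a first crossing avoids $z$ with probability $1-\epsilon$, and an exact path avoids it with probability $(1-\epsilon)/\beta$. Conditional on all $T+r$ inputs avoiding $z$, they have the same distribution as in the first system. Validity for the second system therefore requires
\[
\alpha\ge(1-\epsilon)^{T+r}\beta^{-r}\,\Prob(\tilde p<\beta p),
\]
which is Eq.~\eqref{eq:lower}.

For the randomized limit, Theorem~\ref{thm:law} gives
\[
\Prob_r(\xi^{1/r}p_+<\beta p)=\Prob_r(\xi u_r<\alpha\beta^r)=\E_0\min(u_r,\alpha\beta^r).
\]
At $\beta=1$ this is at most $\alpha$, so the limit is valid. If $\alpha\beta^r\le1$, it is at least $\alpha\beta^r\,\E_0\min(u_r,1)=\alpha\beta^r(1-\delta_r)$, and Eq.~\eqref{eq:delta} completes the proof. \qed

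\subsection{Theorem~\ref{thm:robust}}

(a) Processing two inputs by the same algorithm cannot increase their total variation distance.

(b) The distribution of the experiment is at most $\kappa^r\Prob_r$. By Eq.~\eqref{eq:ratio} with $s=0$ and Markov's inequality, $\Prob_r(p>\kappa p_+)\le\alpha\kappa^{-r}$.

(c) Condition on the $r-m$ arbitrary paths and on the families that carry them. The evolution of these families can be regarded as an internal computation of the protocol. The other $R'=R-r+m$ families then form a pinned run with $m$ exact paths. Let $U_m'$ be their symmetric mean. By Eq.~\eqref{eq:ratio} with $s=0$, we have $p\le(U_m'/\alpha)^{1/m}$ with probability at least $1-\alpha$. Since all $Y_g$ are nonnegative,
\[
U_m'\le U_m\binom Rm\Big/\binom{R'}m\le U_m\left(\frac{R}{R-r+1}\right)^m ,
\]
which gives Eq.~\eqref{eq:robust}. \qed

\subsection{Theorem~\ref{thm:test}}

Given the record, $\mathbf a^*$ has distribution $w(\mathbf a)/e_r$, and $\pi$ is the upper tail probability of $F$ under this distribution. Hence $\Prob_r(\pi\le\alpha\,|\,\omega)\le\alpha$.

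Under the alternative, $F(\mathbf a^*)=r$, so $\pi=U_r^C/U_r$. Apply Eq.~\eqref{eq:law} with $s$ paths and a factor in $H$ indicating that all of them lie in $C$. This shows that $u_s^C=U_s^C/(cp)^s$ has mean one under $\Prob_0$, and that the record under the alternative has density $u_r^C$. The proof of Eq.~\eqref{eq:delta} used only nonnegativity and these means, so it also gives $\E_0(u_r^C-1)_+\le r\eta_C$. With $t=\alpha/c^r$, Eq.~\eqref{eq:uv} yields
\[
\Prob(\pi>\alpha)=\E_0[u_r^C;\,u_r^C>tu_r]\le\frac{t}{t-1}\,r(\eta_C+\eta).
\]
Finally, the joint distribution of the trapped paths is at most $c^{-r}$ times that of exact paths. The rejection probability of any test is therefore at most $c^{-r}$ times its level. \qed

\subsection{Corollary~\ref{cor:tis}}

Successful histories have the measure
\[
Q_0(d\gamma_0)\prod_{i=0}^{n-1}K_i(\gamma_i,d\gamma_{i+1})\,\mathbf 1_{E_{i+1}}(\gamma_{i+1}).
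\]
Detailed balance and the definition of the ensembles give
\begin{multline*}
Q_i(d\gamma)K_i(\gamma,d\gamma')\mathbf 1_{E_{i+1}}(\gamma')\\
=P_A(\lambda_{i+1}|\lambda_i)\,Q_{i+1}(d\gamma')K_i(\gamma',d\gamma).
\end{multline*}
Applying this for $i=0,\dots,n-1$ turns the measure into $p\,Q(d\gamma_n)\prod_iK_i(\gamma_{i+1},d\gamma_i)$. Its mass is $p$, and its normalization is the stated backward construction. The process is a Markov chain absorbed after at most $n$ steps, so the assumptions of Sec.~\ref{sec:background} hold. \qed

\end{document}
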